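# Translating Asynchronous Games with One Commitment Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control games and Petri games are the two standard models for distributed synthesis with causal memory. Beutner, Finkbeiner, and Hecking-Harbusch proved that they translate into each other so that winning strategies correspond up to weak bisimulation. The translations keep the number of players and have exponential size.

We give a short proof of this equivalence. In both models, a player picks a set of permitted labels from a menu. One construction turns this pick into a local move, and its result can be read as a game of either type. Both translations then follow from the same lemma, which we prove by induction on causal histories written as terms.

## 1 Introduction

Distributed synthesis asks for one program per process such that the programs jointly meet an objective in every environment. Under *causal memory*, a process may base its decisions on all events that causally precede it.

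**Control Games and Petri Games.** Control games [8] are played on Zielonka's asynchronous automata [11] and attach control to actions. Petri games [7] are played on Petri nets and attach control to places. Each model has its own decidable classes [6, 7, 8, 10], while control games are undecidable in general [9].

**Translations.** Beutner, Finkbeiner, and Hecking-Harbusch [2] translate concurrency-preserving Petri games with reachability objectives into control games, and control games with safety objectives into Petri games. To our knowledge, theirs is the only proof of this equivalence. It constructs four translations of strategies and verifies a bisimulation for each. Along the way, it compares labelled posets, develops an algorithm for reconstructing plays, and introduces singular net distributions to handle nets that cannot be sliced.

Our proof has three steps:

1. Local views can be written as terms (Lemma 1).
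2. Petri game strategies are choices from menus, made as functions of these terms (Lemma 2).
3. Such choices can be turned into local moves (Lemma 3).

The last step is the only place where a weak bisimulation is verified. Nets that cannot be sliced need no separate argument. We obtain both equivalences, including the variant for deterministic strategies and the exponential upper bounds (Theorems 4 and 5, Proposition 6). The lower bounds of [2] are separate results, which we do not revisit. We import only the textbook facts (T) and (O) of Section 3.

**Earlier Ideas.** Commitment sets and the gadgets that detect nondeterminism, artificial deadlocks, and refusals to commit are taken from [2]. So is the idea of giving each token its own copy of the places. Muscholl and Walukiewicz [10] had already used local choices of action sets to make all controllable actions local. Adsul and Jain [1] use them to translate control games into another automaton-based model. Naming the nodes of a branching process by their histories goes back to Engelfriet [4]. Our contribution is the reduction of both translations to one statement, and the short proof of that statement.

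## 2 Examples

Suppose that two tokens of a Petri game share the transitions $t_1$ and $t_2$. A token on a system place may permit any subset of $\{t_1,t_2\}$. A token on an environment place has the single option $\{t_1,t_2\}$. A control game cannot say this directly, because either all participants of an action can block it or none can.

Now suppose that a state of a control game has an uncontrollable action $x$ and a controllable action $a$. Its options are $\{x\}$ and $\{x,a\}$. Neither type of place has these options.

In both examples, control is described by a list of options, which we call a *menu*. Once every player has announced its option by a local move, nothing else needs to be controlled. Both models can express such local moves.

## 3 Background

We use the models of [2].

### 3.1 Asynchronous Automata

An *asynchronous automaton* $\mathcal A$ has processes $1,\dots,n$, disjoint finite sets $S_p$ of local states, an initial state $s_{in}\in\prod_p S_p$, and a finite set $\Sigma$ of actions. Each action $a$ has a nonempty set $\mathrm{dom}(a)$ of participants and a partial function $\delta_a$ from $\prod_{p\in \mathrm{dom}(a)}S_p$ to itself. It is *local* if it has one participant. If $\delta_a(s)$ is defined, then $a$ is *enabled* in every tuple extending $s$, and we call $(a,s)$ a *move*.

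A *play* is a finite word $u$ that can be executed from $s_{in}$. It leads to $\mathrm{state}(u)=(\mathrm{state}_p(u))_p$. Within a set of plays, $u$ is *final* if the set contains no $ua$.

The *causal order* on the positions of $u$ is generated by the pairs $i<j$ whose actions share a process. A *trace* is a word up to swaps of adjacent actions with disjoint domains. We use the following fact [3].

**(T)** Two words define the same trace iff their labelled causal orders are isomorphic. The prefixes of a trace correspond to the downward closed sets of positions.

The trace $\mathrm{view}_p(u)$ is the least prefix of $u$ containing all positions in which $p$ participates. Words with the same trace have the same continuations, so we may treat plays as words throughout.

### 3.2 Control Games

A *control game* is an asynchronous automaton with a partition $\Sigma=\Sigma^{sys}\uplus\Sigma^{env}$ and a set of winning or losing local states. A *controller* $\varrho$ assigns to each process and each of its views a set of allowed actions from $\Sigma^{sys}$. The set $\mathrm{Plays}(\varrho)$ consists of the plays in which every action from $\Sigma^{sys}$ is allowed by all its participants at their current views.

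A controller is *reachability-winning* if $\mathrm{Plays}(\varrho)$ is finite and every final play leaves all processes in winning states. By König's lemma, finiteness is the same as the absence of infinite plays. A controller is *deadlock-avoiding* if no action of $\mathcal A$ is enabled after any of its final plays. It is *safety-winning* if it is deadlock-avoiding and visits no losing state.

### 3.3 Petri Nets

A *Petri net* has places, transitions, and an initial marking $\mathit{In}$. As in [7], each transition $t$ consumes and produces nonempty finite multisets $\mathrm{pre}(t)$ and $\mathrm{post}(t)$ of places. We write $\mathrm{out}(x)$ for the set of transitions that consume from the place $x$. A marking is *final* if it enables no transition.

A net is *concurrency-preserving* if $|\mathrm{pre}(t)|=|\mathrm{post}(t)|$ for all $t$. It is *sliceable* if its places can be partitioned into *slices* with one initial token each, such that each transition either has no arcs to or from a given slice, or consumes one token from it and produces one in it.

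The places and transitions of an *occurrence net* are called *conditions* and *events*. Such a net satisfies the following:

- Pre- and postconditions are sets, and the flow relation is well-founded.
- Each condition has at most one producing event, and those with none form the initial marking.
- There is no self-conflict: no two distinct events at or below a common event consume the same condition.

A *branching process* of a net is an occurrence net with a labelling $\lambda$ by places and transitions that preserves the initial marking and the pre- and postconditions of events, as multisets. Moreover, an event is determined by its label and precondition. We use the following fact [4, 5].

**(O)** In a branching process, reachable markings are sets. A finite set of conditions is pairwise concurrent iff it is contained in a reachable marking. Every event occurs in some firing sequence, and at most once in each.

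### 3.4 Petri Games

A *Petri game* is a finite net whose places are divided into *system* and *environment* places, together with a set of winning or bad places. A *strategy* $\sigma$ is a branching process with *justified refusal*: for every pairwise concurrent set $C$ with $\lambda[C]=\mathrm{pre}(t)$, either some event with label $t$ has precondition $C$, or some system condition in $C$ is consumed by no event with label $t$.

A strategy is

- *reachability-winning* if it is finite and its final reachable markings contain only winning places;
- *deadlock-avoiding* if $\lambda[M]$ is final for each of its final reachable markings $M$;
- *safety-winning* if it is deadlock-avoiding and never marks a bad place;
- *deterministic* if no reachable marking enables two events that consume the same system condition.

## 4 Game Equivalence

A translation may introduce copies of an action or transition, which are observed as the original. Everything else that it adds is *internal*. A strategy $\sigma$ and a controller $\varrho$ are *bisimilar* if a weak bisimulation between the reachable markings of $\sigma$ and $\mathrm{Plays}(\varrho)$ relates the initial marking to $\varepsilon$. That is, from a related pair, each step of one side can be answered by a sequence of steps of the other side with the same observation, leading to a related pair.

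Two games are *strategy-equivalent* if every winning strategy is bisimilar to a winning controller, and conversely. They are *winning-equivalent* if the system can win both or neither.

The theorems of [2] come with one convention for each *translated* game, and we adopt the same ones.

- Controllers of the translated control game are *single-valued*: they allow a process at most one commitment at a time [2, Sec. 5.1 and App. B.3].
- Strategies of the translated Petri game are deterministic and *always commit*: every system condition has an outgoing event [2, Sec. 6.2].

These conventions do not restrict the game being translated. We also obtain winning-equivalence without them, in Theorem 4 and Proposition 6.

## 5 A Common Model

### 5.1 Histories and Policies

The *history* of process $p$ after a play is the term defined by $h_p(\varepsilon)=\varepsilon$ and

$$
h_p(ua)=\begin{cases}\langle a,(h_q(u))_{q\in \mathrm{dom}(a)}\rangle&\text{if }p\in\mathrm{dom}(a),\\ h_p(u)&\text{otherwise.}\end{cases}
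$$

A history of $p$ determines the state of $p$: evaluate the term using the functions $\delta_a$.

**Lemma 1.** *$h_p(u)=h_p(v)$ iff $\mathrm{view}_p(u)=\mathrm{view}_p(v)$.*

The proof is in Appendix A. From now on, we regard controllers as functions of histories.

An *arena* is an asynchronous automaton with a label $\ell(a,s)$ for each move and a *menu* $\Gamma(s)$ for each local state. A menu is a nonempty finite family of sets of labels. A *policy* $f$ assigns to each history $h$ of each process $p$ a set $f_p(h)$ from the menu of the state at $h$.

The set $\mathrm{Plays}(f)$ is generated from $\varepsilon$ as follows. A play $u$ can be extended by $a$ iff $a$ is enabled in $\mathrm{state}(u)$ and the label of this move lies in $f_p(h_p(u))$ for all $p\in\mathrm{dom}(a)$. This requirement depends only on the histories of the participants.

### 5.2 Strategies as Policies

An automaton $\mathcal A$ *presents* a Petri game if there are maps $\zeta$ from local states to places and $\ell$ from moves to transitions with the following properties. Here, $\zeta[s]$ is the multiset of places of a tuple $s$.

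- **(P1)** $\zeta[s_{in}]=\mathit{In}$.
- **(P2)** If $\ell(a,s)=t$, then $\zeta[s]=\mathrm{pre}(t)$ and $\zeta[\delta_a(s)]=\mathrm{post}(t)$.
- **(P3)** If $D$ is a set of processes and $s\in\prod_{p\in D}S_p$ satisfies $\zeta[s]=\mathrm{pre}(t)$, then exactly one action $a$ with domain $D$ has a move $(a,s)$ with label $t$.

A presentation is an arena with the menus

$$
\Gamma(s)=\begin{cases}2^{\mathrm{out}(\zeta(s))}&\text{if $\zeta(s)$ is a system place,}\\ \{\mathrm{out}(\zeta(s))\}&\text{otherwise.}\end{cases}
$$

A strategy $\sigma$ and a policy $f$ of this arena *match* if each $u\in\mathrm{Plays}(f)$ can be assigned a set $M(u)=\{c_1(u),\dots,c_n(u)\}$ of $n$ distinct conditions of $\sigma$ such that:

- **(M1)** $M(\varepsilon)$ is the initial marking, and $\lambda(c_p(u))=\zeta(\mathrm{state}_p(u))$.
- **(M2)** The actions $a$ with $ua\in\mathrm{Plays}(f)$ correspond bijectively to the events enabled in $M(u)$. The event for $a$ carries the label of the move, consumes $\{c_p(u)\mid p\in\mathrm{dom}(a)\}$, and leads to $M(ua)$.

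**Lemma 2.** *Every strategy matches a policy, and every policy matches a strategy.*

The proof is in Appendix B. For a matching pair, (M2) identifies the plays of $f$ with the firing sequences of $\sigma$. Hence the reachable markings are the sets $M(u)$, the map $u\mapsto M(u)$ is a bisimulation, and $u$ is final iff $M(u)$ is. By (O), $\sigma$ is finite iff $\mathrm{Plays}(f)$ is. By (P2) and (P3), $\lambda[M(u)]$ is final iff no action is enabled in $\mathrm{state}(u)$.

### 5.3 Commitment

Fix an arena. We call its local states $s$ *open* and the pairs $(s,K)$ with $K\in\Gamma(s)$ *committed*. Let $Z$ be a set of tuples of committed states, each indexed by a nonempty set of processes. These tuples describe situations that we want to forbid.

The *commitment automaton* $\mathcal B(Z)$ has the same processes and initial state as the arena. Process $p$ has its open states, its committed states, and a sink $\bot_p$. There are three kinds of actions:

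1. A local *commitment* $\tau_{s,K}$ leads from $s$ to $(s,K)$.
2. An action $a\in\Sigma$ leads from $((s_p,K_p))_{p\in\mathrm{dom}(a)}$ to the open states $\delta_a(s)$, provided that $(a,s)$ is a move whose label lies in every $K_p$.
3. For each index set $D$ occurring in $Z$, an *alarm* with domain $D$ leads from every tuple in $Z$ indexed by $D$ to $(\bot_p)_{p\in D}$.

Commitments and alarms are internal.

A *selector* $g$ assigns a set $g_p(k)\in\Gamma(s)$ to every history $k$ of $p$ in $\mathcal B(Z)$ whose state $s$ is open. The set $\mathrm{Plays}(g)$ consists of the plays in which all commitments are the selected ones.

Erasing the commitments from an alarm-free play $w$ leaves a play $\bar w$ of the arena. We say that $g$ *implements* a policy $f$ if

$$
g_p(h_p(w))=f_p(h_p(\bar w))\tag{$*$}
$$

whenever $w\in\mathrm{Plays}(g)$ is alarm-free and leaves $p$ open. For $u\in\mathrm{Plays}(f)$, define the global state $\kappa(u)$ by

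$$
\kappa_p(u)=\big(\mathrm{state}_p(u),\,f_p(h_p(u))\big).
$$

By rule 2, for every $a\in\Sigma$,

$$
a\text{ is enabled in }\kappa(u)\iff ua\in\mathrm{Plays}(f).\tag{$**$}
$$

The policy $f$ *triggers* $Z$ if some $\kappa(u)$ extends a tuple in $Z$.

**Lemma 3 (Commitment).** *Every policy is implemented by a selector, and every selector implements a policy. If $g$ implements $f$, then some play of $g$ contains an alarm iff $f$ triggers $Z$. If $f$ does not trigger $Z$, then moreover:*

- *(a) The map $w\mapsto\bar w$ sends $\mathrm{Plays}(g)$ onto $\mathrm{Plays}(f)$ and is a weak bisimulation.*
- *(b) $\mathrm{Plays}(g)$ is finite iff $\mathrm{Plays}(f)$ is.*
- *(c) The final plays of $g$ end exactly in the states $\kappa(u)$ with $u$ final in $\mathrm{Plays}(f)$.*

The proof is in Appendix C.

## 6 Translating Petri Games to Control Games

Let $\mathcal G$ be a concurrency-preserving Petri game with a reachability objective, places $P$, transitions $T$, and $n$ tokens.

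### 6.1 Construction

**Numbering the Tokens.** Write $\mathit{In}$ and each $\mathrm{post}(t)$ as lists. Process $p$ has the states $\{p\}\times P$ and starts on the $p$-th entry of $\mathit{In}$. For each transition $t$ and each set $D$ of $|\mathrm{pre}(t)|$ processes, there is a copy $(t,D)$ of $t$ with domain $D$. It is enabled when the places of these processes form $\mathrm{pre}(t)$. It sends the $i$-th smallest member of $D$ to the $i$-th entry of $\mathrm{post}(t)$, which is possible because the net is concurrency-preserving.

With $\zeta(p,x)=x$ and the label $t$ on all moves of $(t,D)$, properties (P1)–(P3) hold by definition. For a sliceable game, there is a smaller presentation: take the slices as the sets $S_p$ and the transitions as actions. What follows applies to either presentation.

**The Games.** Let $Z_{det}$ contain, for all distinct actions $a,b\in\Sigma$, the tuples of committed states indexed by $\mathrm{dom}(a)\cup\mathrm{dom}(b)$ in which both actions are enabled and a common participant is on a system place.

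The control game $\mathcal C_{\mathcal G}$ is played on $\mathcal B(\emptyset)$, and $\widehat{\mathcal C}_{\mathcal G}$ is played on $\mathcal B(Z_{det})$. In both games, exactly the commitments are controllable. The winning states are the committed states $(s,K)$ for which $\zeta(s)$ is winning. Unlike in [2], players on environment places also commit, and open states are never winning. This removes several case distinctions.

**Size.** Let $d=\max_x|\mathrm{out}(x)|$. There are at most $n|P|(2^d+1)+n$ local states and $(|T|+1)2^n+n|P|2^d$ actions. With slices, the bounds are $|P|(2^d+1)+n$ and $|T|+|T|^2+|P|2^d$, which are polynomial for bounded $d$. In that case, two processes of $\mathcal C_{\mathcal G}$ share an action iff their slices share a transition.

### 6.2 Correctness

**Controllers and Selectors.** Every selector is a single-valued controller. Conversely, let $\varrho$ be any winning controller for one of the two games. Whenever a play of $\varrho$ leaves a process open, $\varrho$ allows it some commitment. Otherwise the process would stay open forever, and a final extension of the play would be losing.

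Select one allowed commitment wherever there is one, and an arbitrary commitment elsewhere. This gives a selector $g$ with $\mathrm{Plays}(g)\subseteq\mathrm{Plays}(\varrho)$, with equality if $\varrho$ is single-valued. A final play of $g$ leaves no process open, so it is also final for $\varrho$. Thus $g$ is winning.

**Selectors and Strategies.** By Lemmas 2 and 3, every strategy $\sigma$ and every selector $g$ belongs to a triple $(\sigma,f,g)$ in which $\sigma$ matches $f$ and $g$ implements $f$. Fix such a triple.

Suppose first that $f$ does not trigger the alarm set, as is always the case in $\mathcal C_{\mathcal G}$. Then $\sigma$ and $g$ are bisimilar through $w\mapsto M(\bar w)$. By matching and Lemma 3(b, c), each of them is winning iff $\mathrm{Plays}(f)$ is finite and its final plays leave all processes on winning places.

For $\widehat{\mathcal C}_{\mathcal G}$, $(**)$ shows that $f$ triggers $Z_{det}$ iff some play of $f$ can be extended by two distinct actions with a common participant on a system place. By (M1) and (M2), this says exactly that $\sigma$ is not deterministic. In that case, $g$ reaches a sink and is not winning. Hence $g$ wins $\widehat{\mathcal C}_{\mathcal G}$ iff $\sigma$ is winning and deterministic. We have proved:

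**Theorem 4.** *For every concurrency-preserving Petri game $\mathcal G$ with a reachability objective, the control games $\mathcal C_{\mathcal G}$ and $\widehat{\mathcal C}_{\mathcal G}$ have as many players as $\mathcal G$ and at most exponential size. For single-valued controllers:*

1. *$\mathcal G$ and $\mathcal C_{\mathcal G}$ are strategy-equivalent.*
2. *$\mathcal G$ with deterministic strategies and $\widehat{\mathcal C}_{\mathcal G}$ are strategy-equivalent.*

*For arbitrary controllers, both pairs are winning-equivalent.*

## 7 Translating Control Games to Petri Games

Let $\mathcal C$ be a control game on an automaton $\mathcal A$ with a safety objective.

### 7.1 Construction

Let $\mathrm{act}(s)$ be the set of actions that have a move involving the local state $s$. We make $\mathcal A$ an arena by labelling each move with its action and setting

$$
\Gamma(s)=\{\Sigma^{env}\cup K\mid K\subseteq \mathrm{act}(s)\cap\Sigma^{sys}\}.
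$$

Allowing an action outside $\mathrm{act}(s)$ has no effect. By Lemma 1, we may therefore identify controllers of $\mathcal C$ with policies of this arena.

Let $Z_{dl}$ contain the global tuples $((s_p,K_p))_p$ that enable no action of $\Sigma$, although $(s_p)_p$ enables one in $\mathcal A$. By $(**)$, a policy is deadlock-avoiding iff it does not trigger $Z_{dl}$.

The Petri game $\mathcal G_{\mathcal C}$ is $\mathcal B=\mathcal B(Z_{dl})$ read as a net. Its places are the local states of $\mathcal B$, and its initial marking is the initial state. Each move $(b,s)$ is a transition from $s$ to $\delta_b(s)$ and counts as a copy of $b$. The system places are the open states. The bad places are the sinks and the open states that are losing in $\mathcal C$. Up to names and transitions that can never fire, this is the game of [2, Sec. 6.1].

**Size.** The game has $n$ tokens, $m\le n+\sum_s(2^{|\mathrm{act}(s)|}+1)$ places, and at most $m+(|\Sigma|+1)m^n$ transitions.

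### 7.2 Correctness

**Strategies and Selectors.** The automaton $\mathcal B$ presents $\mathcal G_{\mathcal C}$, with $\zeta$ and $\ell$ the identity maps. A policy of this presentation permits a set of commitments at each open history and restricts nothing else. So the selectors are the policies that always permit exactly one commitment.

Every transition leaving a system place consumes only that place. A strategy is therefore deterministic and always commits iff each system condition has exactly one outgoing event. By (O) and (M2), this holds iff a matching policy permits exactly one commitment at every open history that it reaches. Its choices at other histories do not affect matching.

By Lemma 2, every such strategy thus matches a selector, and every selector matches such a strategy. These strategies are deadlock-avoiding, because no process is open after a final play of a selector, and a selector restricts only open processes.

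**Selectors and Controllers.** With Lemma 3, every such strategy $\sigma$ and every controller $f$ of $\mathcal C$ belongs to a triple $(\sigma,g,f)$ in which $\sigma$ matches $g$ and $g$ implements $f$. For such a triple,

$$
\begin{aligned}
\sigma\text{ wins}
&\iff g\text{ raises no alarm and visits no losing open state}\\
&\iff f\text{ does not trigger }Z_{dl}\text{ and visits no losing state}\\
&\iff f\text{ wins.}
\end{aligned}
$$

The middle step uses Lemma 3 and the fact that $w$ and $\bar w$ visit the same open states. In the winning case, the pairs $(M(w),\bar w)$ form a weak bisimulation, by (M2) and Lemma 3(a). We have proved:

**Theorem 5.** *For every control game $\mathcal C$ with a safety objective, the Petri game $\mathcal G_{\mathcal C}$ has as many players as $\mathcal C$ and at most exponential size. For deterministic strategies that always commit, $\mathcal C$ and $\mathcal G_{\mathcal C}$ are strategy-equivalent.*

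### 7.3 Enforcing Commitment

Following [2], extend $\mathcal B$ by a second sink $\top_p$ for each process and a local action $\mathit{stop}_p$ from every committed state of $p$ to $\top_p$. Let $\mathcal G^{ch}_{\mathcal C}$ be the resulting net, in which the new sinks are environment places and are not bad. The extended automaton presents this game. A stop action never enters the history of an open process, so the selectors remain the same.

**Proposition 6.** *$\mathcal C$ and $\mathcal G^{ch}_{\mathcal C}$ are winning-equivalent, both for arbitrary and for deterministic strategies.*

*Proof.* By Section 7.2, $\mathcal C$ can be won iff some selector avoids all bad places in $\mathcal B$.

Let $g$ be such a selector. Deleting the stop actions from a play of $g$ in the extended automaton leaves a play of $g$ in $\mathcal B$. Hence $g$ still avoids all bad places. A matching strategy is deterministic and deadlock-avoiding as before, so it wins.

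Conversely, let a policy $F$ match a winning strategy for $\mathcal G^{ch}_{\mathcal C}$. Suppose that, after some play of $F$, a process $p$ is open and is permitted no commitment. Let every open process that may commit do so, and then let every committed process stop. The resulting play is final, although a commitment of $p$ is enabled in the automaton. This contradicts deadlock avoidance.

We can thus select one permitted commitment at every open history that $F$ reaches. The plays of the resulting selector in $\mathcal B$ are plays of $F$, so they avoid all bad places. ∎

## 8 Conclusion

Control games and Petri games differ in the menus that they offer to their players. The commitment automaton removes this difference for arbitrary menus, and it is a game of both types. Each direction of the equivalence in [2] then only needs a choice of menus and a set of forbidden situations.

## A Histories: Proof of Lemma 1

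Swapping adjacent actions with disjoint domains changes no history. Appending an action in which $p$ does not participate leaves $h_p$ unchanged. So the view determines the history.

Conversely, each position $j$ of $u$ creates a term $\langle a,(h_q)_q\rangle$. Its nonempty arguments are the terms created at the latest earlier positions of the processes $q\in\mathrm{dom}(a)$. These links generate the causal order. Hence the nonempty subterms of the term at $j$ are exactly the terms created at or causally below $j$.

Distinct positions create distinct terms: either their actions differ, or the positions are ordered and one term properly contains the other. The nonempty subterms of $h_p(u)$, ordered by containment and labelled by their outermost actions, thus form a copy of the causal order of $\mathrm{view}_p(u)$. By (T), they determine the view. ∎

## B Strategies and Policies: Proof of Lemma 2

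**From a Strategy to a Policy.** We partially define conditions $c(p,h)$ of $\sigma$ by recursion on histories. Using (P1), enumerate the initial conditions as $c(p,\varepsilon)$ so that each is labelled by the initial place of $p$.

Let $h=\langle a,(h_q)_q\rangle$, and let $s$ be the tuple of states at the $h_q$. Suppose that all $c(q,h_q)$ are defined and form the precondition of an event with label $\ell(a,s)$. This event is unique. By (P2), we can enumerate its postcondition as $c(q,h)$ for $q\in\mathrm{dom}(a)$, with $\lambda(c(q,h))=\zeta(\delta_a(s)_q)$.

If $c(p,h)$ is defined and is a system condition, let $f_p(h)$ be the set of labels of the events consuming it. Otherwise, let $f_p(h)=\mathrm{out}(x)$, where $x$ is the place of $p$ at $h$. This is a policy.

Put $c_p(u)=c(p,h_p(u))$. We show by induction on $u\in\mathrm{Plays}(f)$ that these conditions are defined and distinct, form a reachable marking, and satisfy (M1). We obtain (M2) along the way. The claim holds for $\varepsilon$, so assume it for $u$.

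By (P2) and (P3), the actions enabled in $\mathrm{state}(u)$ correspond bijectively to the pairs $(t,C)$ with $C\subseteq M(u)$ and $\lambda[C]=\mathrm{pre}(t)$. Each event enabled in $M(u)$ yields such a pair and is determined by it. Let $a$ correspond to $(t,C)$.

- If an event with label $t$ and precondition $C$ exists, then all participants of $a$ permit $t$. So $ua\in\mathrm{Plays}(f)$. By the definition of $c$, firing the event leads to $M(ua)$ with the correct labels. Its $n$ conditions are distinct by (O).
- If there is no such event, then justified refusal applies, because $C$ is pairwise concurrent by (O). Some system condition $c_p(u)\in C$ is consumed by no event with label $t$. So $t\notin f_p(h_p(u))$, and $ua\notin\mathrm{Plays}(f)$.

This proves (M2) at $u$ and completes the induction.

**From a Policy to a Strategy.** As conditions, take the pairs $c_p(u)=(p,h_p(u))$ for $u\in\mathrm{Plays}(f)$, labelled by $\zeta(\mathrm{state}_p(u))$. Mark the pairs $(p,\varepsilon)$ initially. As events, take the nonempty histories occurring in these plays. The event $h=\langle a,(h_q)_q\rangle$ consumes the conditions $(q,h_q)$, produces the conditions $(q,h)$ for $q\in\mathrm{dom}(a)$, and carries the label of its move.

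Property (M1) is immediate. An event enabled in $M(u)$ has the form $\langle a,(h_q(u))_q\rangle$. Whether $a$ can extend a play of $f$ depends only on the histories of its participants. So this term is an event iff $ua\in\mathrm{Plays}(f)$, and firing it then gives $M(ua)$. This is (M2).

The net is an occurrence net. The only producer of $(p,h)$ is $h$, unless $h=\varepsilon$, in which case there is none. The flow relation is well-founded because terms are finite. By (M2), every event occurs in a firing sequence. As producers are unique, all events below it occur in that sequence too. Histories only grow, so the sequence consumes no condition twice. This excludes self-conflict.

By (P1) and (P2), the labelling preserves the initial marking and all pre- and postconditions. By (P3), the label and precondition of an event determine its action, and hence the event. So we have a branching process.

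For justified refusal, let $C$ be pairwise concurrent with $\lambda[C]=\mathrm{pre}(t)$. By (O) and (M2), $C=\{c_p(u)\mid p\in D\}$ for some $u\in\mathrm{Plays}(f)$ and some $D$. Let $a$ be the action given by (P3). If $ua\in\mathrm{Plays}(f)$, the required event exists. Otherwise, $t\notin f_p(h_p(u))$ for some $p\in D$. Then $c_p(u)$ is a system condition, since environment places permit all their outgoing transitions. Every event consuming $c_p(u)$ has its label in $f_p(h_p(u))$, so none has label $t$. ∎

## C Commitment: Proof of Lemma 3

An alarm is the last action of each of its participants. Deleting the alarms from a play therefore leaves a play in which all open processes have the same histories as before. In the next three steps, all plays are alarm-free.

**From a Policy to a Selector.** Recursively replacing every subterm $\langle\tau_{s,K},k\rangle$ by $k$ turns $h_p(w)$ into $h_p(\bar w)$. Thus $(*)$, imposed on all plays of $\mathcal B(Z)$ that leave $p$ open, defines $g$ from $f$.

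**From a Selector to a Policy.** We claim that, among the plays $w$ of $g$ that leave $p$ open, $h=h_p(\bar w)$ determines $h_p(w)$. We use induction on $h$, simultaneously for all processes.

If $h=\varepsilon$, then $p$ has taken no action of $\Sigma$. Being open, it has not committed either, so $h_p(w)=\varepsilon$.

If $h=\langle a,(h_q)_q\rangle$, then $a$ is the last action of $p$. The preceding action of each $q\in\mathrm{dom}(a)$ was a commitment, taken at a history $k_q$ with an open state $s_q$. Erasing the commitments from $k_q$ gives $h_q$, so $h_q$ determines $k_q$ by induction. The claim follows from

$$
h_p(w)=\big\langle a,\big(\langle\tau_{s_q,\,g_q(k_q)},k_q\rangle\big)_{q\in\mathrm{dom}(a)}\big\rangle .
$$

Hence $(*)$ prescribes at most one value for each $f_p(h)$. Choose the remaining values arbitrarily from the menus.

**The Invariant.** Let $g$ implement $f$. We show by induction on $w\in\mathrm{Plays}(g)$:

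> $\bar w\in\mathrm{Plays}(f)$, and after $w$ each process $p$ is in the open state $\mathrm{state}_p(\bar w)$ or in the committed state $\kappa_p(\bar w)$.

This holds for $\varepsilon$. A commitment leaves $\bar w$ unchanged and moves its process to $\kappa_p(\bar w)$, by $(*)$. If an action $a\in\Sigma$ follows $w$, then its participants are committed. So $a$ is enabled in $\kappa(\bar w)$, and $\bar wa\in\mathrm{Plays}(f)$ by $(**)$. The participants move to their new open states. All other processes keep their states and their components of $\kappa$.

Every open process can take its selected commitment. So at most $n$ commitments extend $w$ to a play that ends in $\kappa(\bar w)$. By $(**)$, every $a$ with $\bar wa\in\mathrm{Plays}(f)$ can be taken from there. Together with the invariant, this shows that erasure is a weak bisimulation from the alarm-free plays of $g$ onto $\mathrm{Plays}(f)$. It also shows that $g$ reaches every $\kappa(u)$.

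**Alarms and Final Plays.** If $f$ triggers $Z$, then $g$ reaches a state $\kappa(u)$ that enables an alarm. Conversely, suppose that the first alarm of a play of $g$ follows the prefix $w$. Its participants are committed, so by the invariant $\kappa(\bar w)$ extends a tuple in $Z$.

Now assume that $f$ does not trigger $Z$. Then all plays of $g$ are alarm-free, and (a) has been shown. Statement (b) follows because erasure is onto and at most $n$ commitments can occur in a row. Finally, a play $w$ of $g$ is final iff it leaves no process open and enables no action of $\Sigma$. By the invariant and $(**)$, this holds iff $w$ ends in $\kappa(\bar w)$ and $\bar w$ is final. Every $u\in\mathrm{Plays}(f)$ is the erasure of a play that ends in $\kappa(u)$, which gives (c). ∎
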